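\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal L}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{A short proof that Hardy--Littlewood maximal inequalities fail on some solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a single elementary proof of Fujiwara's theorems that the centered
Hardy--Littlewood maximal operator has no weak type $(p,p)$ bound,
$1\le p<\infty$, on the lamplighter group with the switch--walk--switch
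metric, on $\BS(1,n)$ with the digit metric, and on $\Sol$ with an arbitrary
left-invariant Riemannian metric. The original proofs depend on volume bounds
for balls that are sharp up to a constant. We need only the evident bounds,
with polynomial losses, because they already force a quarter of each large
ball to lie near its top.
\end{abstract}

\section{Introduction}

\subsection{Background}

On a metric measure space $(X,d,\mu)$ whose closed balls $B(x,r)$, $r>0$, have
finite nonzero measure, the centered Hardy--Littlewood maximal operator is
\[
 M_df(x)=\sup_{r>0}\frac1{\mu(B(x,r))}\int_{B(x,r)}|f|\,d\mu .
\]
It has {\it weak type} $(p,p)$ if
$\mu\{M_df>\lambda\}\le C_p\lambda^{-p}\|f\|_p^p$ for some constant $C_p$, all
$f\in L^p$ and all $\lambda>0$. By Chebyshev's inequality, boundedness on
$L^p$ implies this.

Weak type $(1,1)$ holds on doubling spaces. It also holds on many spaces of
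exponential growth, among them noncompact symmetric spaces~\cite{Stromberg},
harmonic $AN$ groups~\cite{ADY} and regular trees~\cite{RT,NT}.
Fujiwara~\cite{Fujiwara} recently showed that weak type $(p,p)$ fails for
every finite $p$ in three solvable settings. His result on $\Sol$ answers a
question of Gaudry, Giulini, Hulanicki and Mantero~\cite{GGHM}.

The main work in \cite{Fujiwara} is an upper bound $Cb^r$, with the optimal
base $b$ and no polynomial factor, for the measure of a ball of radius $r$.
For the discrete groups this comes from two separate counting arguments. For
the standard metric on $\Sol$ it is deduced from Schwartz's bound on the area
of spheres~\cite{Schwartz}, which rests on a description of the cut locus and
a long analysis of differential equations. The other metrics on $\Sol$ are
then reached through the rough similarity theorem of Le Donne, Pallier and
Xie~\cite{LPX}. The proof given here uses none of these four results.

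\subsection{Main results}

Each group is a semidirect product $G=A\rtimes T$, where $A$ is abelian, $T$
is $\Z$ or $\R$, and
\begin{equation}\label{eq:law}
 (x,z)(x',z')=(x+\alpha_zx',\,z+z').
\end{equation}
We call $z$ the {\it height} of $(x,z)$ and write $o$ for the identity.

For the {\it lamplighter group} $\LL$, we take $T=\Z$ and let $A$ be the group
of finitely supported functions $\Z\to\Z/2\Z$. The action is
$\alpha_z\delta_i=\delta_{i+z}$, where $\delta_i$ is the indicator of $\{i\}$.
With $a=(\delta_0,0)$ and $t=(0,1)$, the {\it switch--walk--switch} generators
are $S_{\rm sws}=\{t,at,ta,ata\}^{\pm1}$.

\begin{maintheorem}[The lamplighter group]\label{thm:A}
For the word metric of $S_{\rm sws}$ and counting measure on $\LL$, the
operator $M_d$ fails to have weak type $(p,p)$, and so is unbounded on
$\ell^p$, for each $1\le p<\infty$.
\end{maintheorem}

For $\BS(1,n)=\langle a,t\mid tat^{-1}=a^n\rangle$ we use the usual model
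$A=\Z[1/n]$, $T=\Z$, $\alpha_zx=n^zx$, in which $a=(1,0)$ and $t=(0,1)$. The
{\it digit} generators are $D_n=\{a^\eps t:0\le\eps<n\}^{\pm1}$.

\begin{maintheorem}[Solvable Baumslag--Solitar groups]\label{thm:B}
Let $n\ge2$. For the word metric of $D_n$ and counting measure on $\BS(1,n)$,
the operator $M_d$ fails to have weak type $(p,p)$, and so is unbounded on
$\ell^p$, for each $1\le p<\infty$.
\end{maintheorem}

For $\Sol$ we take $A=\R^2$, $T=\R$ and $\alpha_z(x,y)=(e^zx,e^{-z}y)$.

\begin{maintheorem}[The $\Sol$ group]\label{thm:C}
For any left-invariant Riemannian metric on $\Sol$ and its Riemannian volume,
the operator $M_d$ fails to have weak type $(p,p)$, and so is unbounded on
$L^p$, for each $1\le p<\infty$.
\end{maintheorem}

These are Theorems A, B and C of \cite{Fujiwara}, with the last stated in the
generality of its corollary there.

Several ingredients come from \cite{Fujiwara}: testing $M_d$ on a thin
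horizontal layer from a tall column of centers, the use of ascending paths,
and the backtracking inequality \eqref{eq:backtrack}. The new point is that a
layer of thickness about $\sqrt R$, on a column of height $R$, absorbs all
polynomial losses. It captures a fixed share of each relevant ball, and we
never need the exact order of that ball's volume.

The resulting argument is a form of the classical failure of maximal
inequalities for averages over short, distant intervals~\cite{AJ,BJR}, lifted
from $T$ to $G$ in the manner of Calder\'on's transference~\cite{Calderon}.
Easy volume bounds on $\Sol$ with polynomial loss are known; see Kopczy\'nski's
bound $Cr^2e^r$ in \cite{Schwartz}. For the standard generators of lamplighter
groups, Marashdeh~\cite{Marashdeh} describes in detail the linear displacement
of a typical element of a ball. We do not rely on any of these results.

\subsection{Common mechanism}

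Let $G$ be one of the groups above. Give $A$ and $T$ counting or Lebesgue
measure, write $|\cdot|$ for the measure on $A$, and let $\mu$ be the product
measure. Intervals of heights are understood as subsets of $T$. Each
$\alpha_z$ preserves $|\cdot|$. Hence, by Fubini's theorem, $\mu$ is invariant
under left translations and under the inversion
$(x,z)\mapsto(-\alpha_{-z}x,-z)$. Also, every compact subset of $A$ lies in a
compact set $F$ with
\begin{equation}\label{eq:F}
 |F|>0,\qquad |F+F|\le4|F|.
\end{equation}
In the three cases, take a finite subgroup, a progression
$n^{-k}\{-l,\dots,l\}$, or a square.

Let $d$ be a word metric or a left-invariant Riemannian distance on $G$. A
{\it path} is accordingly an edge path in the Cayley graph or a piecewise
smooth curve. The ball $B_r=B(o,r)$ is compact and closed under inversion,
and each of its points ends a path from $o$ of length at most $r$. On $\Sol$
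this uses the Hopf--Rinow theorem.

\begin{lemma}[Criterion for failure of weak type]\label{lem:main}
Suppose there are constants $b>1$ and $C\ge1$ such that the following hold for
all $r,m,w\in T$ with $r\ge1$ and $w\ge0$.
\begin{enumerate}
\item[\rm(a)] The height is a $1$-Lipschitz function.
\item[\rm(b)] $\mu(B_r)\ge b^r/C$.
\item[\rm(c)] There is a compact set $K\subset A$ with $|K|\le Cr^2b^w$ such
that every path from $o$ of length at most $r$, with all its heights in
$[m,m+w]$, ends in $K\times T$.
\end{enumerate}
Then $M_d$ does not have weak type $(p,p)$ for any $1\le p<\infty$.
\end{lemma}

\begin{proof}
{\it Step 1: a quarter of the ball lies near its top.} Let $N$ be a large
integer and put $B_r^+=\{(x,z)\in B_r:z>r-2N\}$. We claim that
\begin{equation}\label{eq:cap}
 \mu(B_r^+)\ge\tfrac14\mu(B_r)\qquad(r\in T,\ 1\le r\le N^2).
\end{equation}
The ball is the union of $B_r^+$, its inverse, and
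$E=\{(x,z)\in B_r:|z|\le r-2N\}$. So it suffices to prove
$\mu(E)\le\frac12\mu(B_r)$. We may assume $r\ge2N$, as otherwise $E$ is empty.

Join $o$ to $(x,z)\in E$ by a path of length at most $r$, with lowest height
$z_-$ and highest height $z_+$. Follow the height along this path, and then
return from $z$ to $0$. By (a), this loop in $\R$ has length at most $r+|z|$.
It visits both $z_-$ and $z_+$, so
\begin{equation}\label{eq:backtrack}
 2(z_+-z_-)\le r+|z|\le2(r-N).
\end{equation}
Thus the heights of the path lie in $[m,\,m+r-N+1]$, where
$m=\lfloor z_-\rfloor$ is an integer in $[-r,0]$. By (c), $E$ is covered by at
most $r+1$ sets $K\times[-r,r]$ with $|K|\le Cr^2b^{r-N+1}$. Using (b) and
$r\le N^2$, we get
\[
 \mu(E)\le(r+1)(2r+1)\,Cr^2b^{r-N+1}\le 6C^2N^8b^{1-N}\mu(B_r).
\]
Since $N^8b^{-N}\to0$, this proves \eqref{eq:cap} for all large $N$.

\smallskip
{\it Step 2: put all the tops in one layer.} Choose $F$ as in \eqref{eq:F}
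containing the compact set
$\{\alpha_zx':z\in[0,N^2],\ (x',z')\in B_{N^2}\}$, and define
\[
 V_N=F\times[0,\,N^2-1],\qquad H_N=(F+F)\times[N^2-2N,\,N^2].
\]
Given $g=(x,z)\in V_N$, take $r=N^2-z$. If $(x',z')\in B_r^+$, then
$\alpha_zx'\in F$ and $r-2N<z'\le r$. So \eqref{eq:law} gives
$gB_r^+\subset H_N\cap B(g,r)$. By left invariance and \eqref{eq:cap},
\begin{equation}\label{eq:level}
 M_d\one_{H_N}\ge\frac14\ \text{ on }V_N,\qquad\text{while}\qquad
 \frac{\mu(V_N)}{\mu(H_N)}\ge\frac{N^2-1}{4(2N+1)}\longrightarrow\infty.
\end{equation}
Weak type $(p,p)$, applied to $\one_{H_N}$ at level $1/5$, would bound this
ratio by $5^pC_p$.
\end{proof}

It remains to check (a), (b) and (c). This is done for the three groups in
Sections~\ref{sec:lamp}, \ref{sec:bs} and~\ref{sec:sol}.
Section~\ref{sec:remarks} contains two remarks that the proofs do not use.

\section{The lamplighter group}\label{sec:lamp}

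\begin{proof}[Proof of Theorem~\ref{thm:A}]
The generators are $a^\eps t^{\pm1}a^{\eps'}$ with $\eps,\eps'\in\{0,1\}$.
Right multiplication by one of them takes $(x,z)$ to height $z\pm1$ and alters
the function $x$ at most at the two sites $z$ and $z\pm1$. This gives (a). It
also gives (c), with $K$ the set of the $2^{w+1}$ functions supported in
$[m,m+w]$. For (b), the $2^r$ elements
\[
 (a^{\eps_0}t)\cdots(a^{\eps_{r-1}}t)
 =\Bigl(\sum_{i=0}^{r-1}\eps_i\delta_i,\ r\Bigr),\qquad\eps_i\in\{0,1\},
\]
of $B_r$ are distinct. Apply Lemma~\ref{lem:main} with $b=C=2$.
\end{proof}

\section{The Baumslag--Solitar groups $\BS(1,n)$}\label{sec:bs}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Every edge of the Cayley graph joins some $(x,i)$ to
$(x,i)a^\eps t=(x+\eps n^i,\,i+1)$ with $0\le\eps<n$. This gives (a). If both
heights lie in $[m,m+w]$, then $\eps n^i$ is a multiple of $n^m$ of size at
most $n^{m+w}$. So (c) holds with
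\[
 K=\{kn^m:k\in\Z,\ |k|\le rn^w\},\qquad |K|=2rn^w+1.
\]
For (b), the $n^r$ elements
\[
 (a^{\eps_0}t)\cdots(a^{\eps_{r-1}}t)
 =\Bigl(\sum_{i=0}^{r-1}\eps_in^i,\ r\Bigr),\qquad0\le\eps_i<n,
\]
of $B_r$ are distinct. Apply Lemma~\ref{lem:main} with $b=n$ and $C=3$.
\end{proof}

\section{The Sol group}\label{sec:sol}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Use coordinates $(x,y,z)$ and fix any left-invariant Riemannian metric. The
forms $e^{-z}dx$, $e^zdy$ and $dz$ are left-invariant. They therefore have
constant norms, and the Riemannian volume is a constant multiple of their
product $d\mu=dx\,dy\,dz$. Multiplying the metric or the measure by a constant
does not affect weak type. So we may use $\mu$ and assume that $\|dz\|=1$,
which gives (a). Let $L$ bound the norms of the other two forms.

A unit-speed path with heights in $[m,m+w]$ satisfies $|\dot x|\le Le^{m+w}$
and $|\dot y|\le Le^{-m}$. So (c) holds with
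\[
 K=\{(x,y):|x|\le Lre^{m+w},\ |y|\le Lre^{-m}\},\qquad|K|=4L^2r^2e^w.
\]

For (b), note that the gradient of $z$ is a left-invariant unit vector field
along which $z$ increases at unit rate. Following it from $o$ for time $r-1$,
we reach a point $g=(x_0,y_0,r-1)\in B_{r-1}$. Fix $\delta>0$ with
$[0,\delta]^3\subset B_{1/2}$. For $u,v,s\in[0,\delta]$, the points
\[
 (0,v,0)\,g\,(u,0,s)=(x_0+e^{r-1}u,\ y_0+v,\ r-1+s)
\]
lie in $B_{1/2}B_{r-1}B_{1/2}\subset B_r$, and they fill a box of volume
$\delta^3e^{r-1}$. Apply Lemma~\ref{lem:main} with $b=e$ and
$C=\max\{1,\,4L^2,\,e\delta^{-3}\}$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{Failure of endpoint estimates}

The level in \eqref{eq:level} is independent of $N$, so the further
consequences drawn in \cite[Section 5]{Fujiwara} follow from our proof too.
Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\Phi(0)=0$. An
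inequality
\[
 \mu\{M_df>\lambda\}\le C'\int\Phi(|f|/\lambda)\,d\mu
\]
would give $\mu(V_N)\le C'\Phi(5)\mu(H_N)$, contrary to \eqref{eq:level}. In
particular every $L(\log L)^\beta$ estimate fails. The uncentered operator
dominates $M_d$ and so inherits these failures.

\subsection{Role of the metric}

Because condition (c) allows any constant, extra generators can be added as
long as (a) is preserved.

\begin{proposition}
Theorems~\ref{thm:A} and~\ref{thm:B} hold for every finite symmetric
generating set $S$ that contains $\{t,at\}$, respectively $D_n$, and whose
elements all have height $-1$, $0$ or $1$.
\end{proposition}

\begin{proof}
Condition (a) holds by assumption, and (b) holds as before. In $\LL$, choose
an integer $k\ge0$ such that the first coordinates of the generators are
supported in $[-k,k]$. Then (c) holds with $K$ the set of functions supported
in $[m-k,\,m+w+k]$. In $\BS(1,n)$, choose $k$ such that these coordinates are
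multiples of $n^{-k}$ of size at most $n^k$. Then (c) holds with
$K=\{jn^{m-k}:j\in\Z,\ |j|\le rn^{w+2k}\}$.
\end{proof}

We do not settle the case of an arbitrary finite generating set, which is left
open in \cite{Fujiwara}. In that generality the bases in (b) and (c) need not
agree.

\end{document}
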